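\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Crossover law for discrete surface solitons in anisotropic photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the power threshold of discrete surface solitons depends on the anisotropy $\alpha$ of a two-dimensional photonic lattice and on the position of the soliton. We prove that the least power of a soliton peaked $n$ sites from the edge that cuts the strong bonds is of order $(\alpha+1/n)^{1/2}$, uniformly in all parameters. The crossover between one- and two-dimensional behavior therefore takes place at $\alpha n\sim1$. We also prove a sharp existence criterion for wide solitons and, for small $\alpha n$, find the exact limit of the threshold landscape. In this limit one edge of the lattice raises the threshold and the other lowers it.
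\end{abstract}

\maketitle

A beam can be self-trapped at the edge of a nonlinear waveguide array only if its power exceeds a threshold~\cite{makris,suntsov}. In one dimension (1D) the threshold results from a competition between the repulsion by the edge and the Peierls--Nabarro pinning by the lattice, and it decreases away from the edge~\cite{molina}. In two dimensions (2D) there is a threshold even without a surface~\cite{flach,weinstein}. It has been computed for anisotropic lattices~\cite{gomez} and for many lattice geometries~\cite{kevyang}.

Surface solitons of 2D lattices have been studied numerically~\cite{makris2,susanto} and observed~\cite{szameit}. The work closest to ours is that of Vicencio, Flach, Molina and Kivshar~\cite{vfmk}, who computed the threshold at each site of a $15\times15$ lattice with coupling ratio $\alpha$. They found that the surface lowers the threshold for $\alpha=1$ and raises it for $\alpha=0$. They placed the crossover at $\alpha\approx0.3$, where the minimum of the landscape leaves the corner. We know of no earlier rigorous description of this landscape.

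In this Letter we find the order of the threshold at every site and for every anisotropy, and its exact asymptotics in part of the crossover region. The proofs compare two exponentially small effects, repulsion and pinning, with matching exponents. Related balances have been treated formally for bound states of gap solitons~\cite{akylas}, and the role of complex singularities is familiar from the splitting of separatrices~\cite{fontich}. Upper bounds on the pinning energy were proved in Ref.~\cite{jw}. We use band-limited interpolation as in Ref.~\cite{bf}, a variational continuum limit as in Ref.~\cite{bp}, and the Fourier rearrangement of Ref.~\cite{ls}. The main new steps are a Pohozaev identity with an exponentially sharp error and a quantitative form of that rearrangement on the lattice.

We use the coupled-mode model of Ref.~\cite{vfmk} on the sites $j,l\ge1$, where $j$ labels columns and $l$ labels rows. Stationary modes with propagation constant $\lambda=2+2\alpha+\omega$ satisfy
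\begin{equation}
-\Delta_j u-\alpha\Delta_l u+\omega u=|u|^2u,\qquad u_{0,l}=u_{j,0}=0, \label{eq}
\end{equation}
where $\Delta_j$ and $\Delta_l$ are second differences and $0\le\alpha\le1$. A {\em soliton} is any nonzero complex solution with $\omega>0$ and finite power $P=\sum|u|^2$. It is {\em peaked} at $(n,m)$ if $|u|$ attains its maximum there. We call it {\em stable} if it is a local minimizer of the energy $\langle u,(-\Delta_j-\alpha\Delta_l)u\rangle-\frac12\sum|u|^4$ at fixed $P$, which implies spectral stability.

Let $P_{\rm th}(n,m)$ be the infimum of $P$ over all solitons peaked at $(n,m)$, and let $P_{\rm st}(n,m)$ be the infimum over the stable ones. A threshold defined through linear stability, as in Ref.~\cite{vfmk}, lies between the two.

\medskip\noindent{\bf Theorem 1.} {\em There are absolute constants $c,C>0$ such that, for all $0\le\alpha\le1$ and $n,m\ge1$,}
\begin{equation}
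c\,(\alpha+1/n)^{1/2}\le P_{\rm th}(n,m)\le P_{\rm st}(n,m)\le C\,(\alpha+1/n)^{1/2}.
\end{equation}

Thus each column has its own crossover, at $\alpha\sim1/n$. The lowest threshold in the lattice is of order $\sqrt\alpha$. Only sites with $n\gtrsim1/\alpha$ come within a fixed factor of it.

To describe wide solitons we put $u=hv$, $x=hj$, $\gamma=\alpha/h^2$ and $\mu_h=\omega/h^2$. Then
\begin{equation}
(-\Delta_h+B)v=|v|^2v,\qquad \Delta_h=h^{-2}\Delta_j,\qquad B=\mu_h-\gamma\Delta_l. \label{sc}
\end{equation}
We extend $v$ by zero to $j\le0$, set $\hat v_l(k)=(h/2\pi)\sum_jv_{j,l}e^{-ikhj}$ for $|k|\le\pi/h$, and identify $v$ with its interpolant $\int\hat v\,e^{ikx}dk$. The $L^2$ and $H^1$ norms in $x$, summed over the rows, are $\|\cdot\|$ and $\|\cdot\|_1$, so that $P=h\|v\|^2$. Lattice products become convolutions on the circle of length $2\pi/h$. The symbol $e_h(k)=4h^{-2}\sin^2(kh/2)$ of $-\Delta_h$ lies between $(2k/\pi)^2$ and $k^2$ for $|k|\le\pi/h$.

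As $h\to0$, $\gamma\to s$ and $\mu_h\to\mu$, Eq.~(\ref{sc}) becomes the continuous-discrete equation of fiber arrays~\cite{laedke,mihalache},
\begin{equation}
-U''-s\Delta_lU+\mu U=|U|^2U,\qquad x\in\mathbb R,\quad l\ge1. \label{cd}
\end{equation}
A real, even $H^1$ solution with $\mu>0$ is a {\em regular profile in row $m$} if
\begin{enumerate}
\item[(i)] $\hat U_l(k)\ge0$ for all $k$ and $l$;
\item[(ii)] $L_+=-\partial_x^2-s\Delta_l+\mu-3U^2$ is positive definite on the real functions orthogonal to $U$ and $U'$;
\item[(iii)] $U_m(0)>U_l(0)$ for $l\ne m$.
\end{enumerate}
We show below that such profiles exist for small $s/\mu$, and that (i) persists along a family for as long as (ii) and (iii) hold. Condition (ii) forces $U\ge0$, because otherwise $L_+$ would be negative on the span of the positive and negative parts of $U$.

Let $d=d(U)$ be the blow-up time in $\ell^\infty$ of $V(t)=U(it)$, that is, of the solution of
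\begin{equation}
\ddot V=V^3+s\Delta_lV-\mu V,\qquad V(0)=U(0),\quad\dot V(0)=0. \label{ode}
\end{equation}
We say that solitons {\em converge to $U$} if $\mu_h\to\mu$ and $v\to U$ in $H^1$, after a shift by $n$ columns and a change of phase.

\medskip\noindent{\bf Theorem 2.} {\em Let $U$ be a regular profile in row $m$, and let $h\to0$, $\alpha/h^2\to s$ and $nh^2\to X\in(0,\infty]$.

(a) If $X\sqrt\mu>\pi d$, then for small $h$ there are stable solitons peaked at $(n,m)$ that converge to $U$.

(b) If $X\sqrt\mu<\pi d$, then no sequence of solitons converges to $U$.}
\medskip

The critical distance from the edge is therefore $n\sim\pi d/(h^2\sqrt\mu)$, which is much larger than the soliton width $1/h$. Theorem 2 holds at any value of $\alpha n$. When $\alpha n$ is small, we can also show that no other soliton has a lower threshold.

\medskip\noindent{\bf Theorem 3.} {\em For each $m$ there are $s_0>0$ and an analytic function $\Phi_m$, given by Eq.~(\ref{param}), with the following property. If $n\to\infty$ and $\alpha n\to s\in[0,s_0)$, then $\sqrt n\,P_{\rm th}(n,m)$ and $\sqrt n\,P_{\rm st}(n,m)$ both tend to $\Phi_m(s)$. Moreover,
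\begin{equation}
\Phi_m(s)=2\sqrt2\,\pi\left\{1+\frac{s}{\pi^2}+\left[\frac12+\nu\left(\frac72-\frac{\pi^2}{12}\right)\right]\frac{s^2}{\pi^4}+O(s^3)\right\}, \label{phi}
\end{equation}
where $\nu=1$ for $m=1$ and $\nu=2$ for $m\ge2$.}
\medskip

For small $s>0$ the function $\Phi_m(s)/\sqrt s$ is decreasing, so the edge $j=1$ raises the threshold, as in 1D. At the same time $\Phi_1(s)<\Phi_m(s)$ for $m\ge2$, so the edge $l=1$ lowers it, as in the isotropic lattice.

We begin the proofs with some elementary bounds. Let $G_\parallel=\langle u,-\Delta_ju\rangle$, $G_\perp=\langle u,-\Delta_lu\rangle$ and $N=\sum|u|^4$. Equation~(\ref{eq}) gives $N=G_\parallel+\alpha G_\perp+\omega P$. On any row or column $f$ we have $\max|f|^2\le\|f\|_{\ell^2}\|\nabla f\|_{\ell^2}$. Applied to both rows and columns, this gives $N\le P(G_\parallel G_\perp)^{1/2}$. Applied to rows alone, it gives $N\le P^{3/2}G_\parallel^{1/2}$. Hence
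\begin{equation}
P\ge2\sqrt\alpha,\qquad\omega\le P^2,\qquad G_\parallel\le P^3. \label{apriori}
\end{equation}

If $u$ is peaked in column $n$, then also
\begin{equation}
a:=\max|u|\ge1/(2n). \label{amp}
\end{equation}
To see this, suppose that $an<1/2$ and let $J=\lceil1/a\rceil$. Since $(-\Delta_j-\alpha\Delta_l)|u|\le a^3$, the maximum principle on the strip $0\le j\le J$ gives $|u_{j,l}|\le aj/J+a^3j(J-j)/2$. At the peak this implies $a\le2a^2n$, a contradiction.

Next we bound the amplitude on the first column, $b=\|v_1\|_\perp$, from both sides. Here $v_j$ is the $j$th column and $\|\cdot\|_\perp$ is its $\ell^2$ norm. Note that $b>0$, since otherwise Eq.~(\ref{sc}) gives $v=0$ column by column. In the two lemmas we consider a sequence of solitons with $h\to0$, $\gamma\to s$, $\mu_h\to\mu\ge0$ and $\|v\|_1$ bounded.

\medskip\noindent{\bf Lemma 1.} {\em (a) We have $b\le Ch$, and for each $\delta>0$,
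\[
\|v_j\|_\perp\le C_\delta\,bh^{-1}\exp\big[(\sqrt{\mu_h+4\gamma}+\delta)hj\big].
\]

(b) If $v$ is peaked in column $n$ and $nh^2\to X<\infty$, then $\limsup h\log(1/b)\le X\sqrt{\mu+4s}$.

(c) If the solitons converge to a regular profile, then $v\ge0$ up to a phase. If also $nh^2\to X<\infty$, then $\limsup h\log(1/b)\le X\sqrt\mu$.}

\medskip\noindent{\em Proof.} Define the operator $\kappa>0$ by $2\cosh\kappa=2+h^2B$, so that $\kappa\le h\sqrt B$. Put $\mathcal S_j=\sinh(j\kappa)/\sinh\kappa$ and $\mathcal N=|v|^2v$. Equation~(\ref{sc}) gives
\begin{equation}
v_1=h^2\sum_{j\ge1}e^{-j\kappa}\mathcal N_j,\qquad v_j=\mathcal S_jv_1-h^2\sum_{i<j}\mathcal S_{j-i}\mathcal N_i. \label{duh}
\end{equation}
The first formula yields $b\le Ch$. With $\kappa'=h(\sqrt{\mu_h+4\gamma}+\delta)$ we have $\|\mathcal S_j\|\le e^{j\kappa'}/(2\delta h)$. Since $h\sum_i\|v_i\|_\perp^2$ is bounded, Gronwall's inequality applied to the second formula completes (a). Part (b) follows, because $\|v_n\|_\perp\ge ch$ by Eq.~(\ref{amp}).

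For (c), let $\psi\ge0$ be a normalized ground state of $-\Delta_h+B-|v|^2$. Its eigenvalue is at most zero, so $\|\psi\|_1$ is bounded and $h\sum|v|^2\psi^2\ge\mu_h$. Any weak limit of the shifted $\psi$ therefore has a positive overlap with $U$. Hence $v$ is not orthogonal to $\psi$, and $v$ is itself a ground state. By the Perron--Frobenius theorem, $v\ge0$ up to a phase. If $\alpha=0$, this applies to row $m$, and the other rows vanish because $|v|^2<\mu_h$ there.

The matrix $e^{-\kappa}$ has nonnegative entries, being a power series in $(2+h^2B)^{-1}$ with nonnegative coefficients. By Eq.~(\ref{duh}), $b\ge h^2v_{n,m}^3\|e^{-n\kappa}\delta_m\|_\perp$, where $v_{n,m}\to U_m(0)>0$. Finally,
\[
\|e^{-n\kappa}\delta_m\|_\perp^2\ge\frac2\pi\int_0^\pi e^{-2nh\sqrt{\mu_h+\gamma q^2}}\sin^2(mq)\,dq,
\]
and restricting the integral to small $q$ proves (c). $\square$

\medskip\noindent{\bf Lemma 2.} {\em For each $M$ there is a $K$, depending only on $M$ and on the bounds for $\gamma$, $\mu_h$ and $\|v\|_1$, such that for every $\sigma>0$,}
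\[
\limsup\ \sup_l\int_{|k|\le K}e^{\sigma|k|}|\hat v_l|\,dk\le M\quad\Longrightarrow\quad\liminf h\log(1/b)\ge\pi\sigma.
\]

\noindent{\em Proof.} Suppose that the conclusion fails. Put $w_*=Ch/b\ge1$, with $C$ from Lemma 1. Along a subsequence, $\log w_*\le(1-\delta)\pi\sigma/h$ for some $\delta\in(0,1/2)$. The weight $w(k)=\min(e^{\sigma|k|},w_*)$ is submultiplicative on the circle. The extended function $v$ satisfies
\begin{equation}
(-\Delta_h+B)v=\mathcal N-h^{-2}v_1\delta_{j,0}\qquad(j\in\mathbb Z). \label{ext}
\end{equation}
The Fourier transform of the source is the constant $v_1/(2\pi h)$, which remains bounded when multiplied by $w$.

Let $A=\sup_l\int w|\hat v_l|\,dk$. Using Eq.~(\ref{ext}) for $|k|\ge K$, we get
\[
A\le M+1+CK^{-2}(A+A^3)+CK^{-1}.
\]
The same inequality holds with any smaller exponent in place of $\sigma$. The quantity $A$ is continuous in the exponent, and $A\le C_0$ at exponent zero, by the $H^1$ bound. We choose $K$ so large that the inequality excludes the value $A=\max(M,C_0)+2$. Then $A$ stays below this value.

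Similarly, let $Z_R$ be the $L^2$ norm of $w\|\hat v\|_\perp$ over $|k|\ge R$. Then $Z_R\le CR^{-2}A^2Z_0+CR^{-3/2}$. Taking first $R$ large and fixed, and then $R=\pi/2h$, we find
\begin{equation}
Z_0\le C,\qquad Z_{\pi/2h}\le Ch^{3/2}. \label{Z}
\end{equation}

We now test Eq.~(\ref{ext}) with a difference approximation of $\partial_xv$ of very high order. Let $p=\lceil C_1\log(1/b)\rceil$, so that $hp$ is bounded, and define
\[
\Theta(\theta)=\theta-c_p\int_0^\theta\sin^{2p}(t/2)\,dt=2\sum_{r=1}^p\tau_r\sin r\theta.
\]
Here $c_p\le2p+1$ is the reciprocal of the mean of $\sin^{2p}(t/2)$. We have $|\tau_r|\le1$ and $|\Theta|\le\pi$ on the real axis. For large $C_1$, also $|\Theta(\theta)-\theta|\le b^4$ when $|\theta|\le(1-\delta)\pi$. The operator $(Dv)_j=h^{-1}\sum_r\tau_r(v_{j+r}-v_{j-r})$ is skew-adjoint and commutes with $-\Delta_h+B$. Therefore
\begin{equation}
{\rm Re}\ h\sum_j\langle\mathcal N_j,(Dv)_j\rangle=h^{-2}\,{\rm Re}\,\Big\langle v_1,\sum_{r=1}^p\tau_rv_r\Big\rangle. \label{poh}
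\end{equation}

Consider the right side. For $r\le p$ we have $\|\mathcal S_r\|\le Cp$ and $\|v_r\|_\perp\le Cb/h$. By Eq.~(\ref{duh}), replacing $v_r$ by $\mathcal S_rv_1$ changes the sum over $r$ by $O(p^3b^3/h)=o(b)$. Moreover, in operator norm,
\[
\sum_r\tau_r\mathcal S_r=\frac{\Theta(i\kappa)}{2i\sinh\kappa}=\frac12+o(1).
\]
So the right side equals $(\frac12+o(1))\,b^2/h^2$.

The left side is $\frac14\frac{d}{dt}\,h\sum|e^{tD}v|^4$ at $t=0$. Its modulus is at most
\[
\frac Ch\sum_l\int\Big|\sum_{i=1}^4\Theta(hk_i)\Big|\,\big|\hat v_l(k_1)\hat v_l(k_2)\hat v_l(-k_3)\hat v_l(-k_4)\big|\,dk_1dk_2dk_3,
\]
where $\sum k_i\in\{0,\pm2\pi/h\}$. The region where $\sum k_i=0$ and all $|k_i|<(1-\delta)\pi/h$ contributes $O(b^4/h)$.

In the remaining region some $|k_i|\ge\pi/2h$, and we claim that $\prod w(k_i)\ge w_*^2$. If some $|k_i|\ge(1-\delta)\pi/h$, then $w(k_i)=w_*$, and the product of the other three weights is at least $w(k_i)$. If instead $\sum k_i=\pm2\pi/h$, the claim follows from $\log w(k)\ge(h|k|/\pi)\log w_*$. By Young's inequality and Eq.~(\ref{Z}), this region contributes at most $Ch^{-1}w_*^{-2}A^2Z_0Z_{\pi/2h}\le Cb^2h^{-3/2}$.

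The left side of Eq.~(\ref{poh}) is thus $o(b^2/h^2)$, a contradiction. $\square$
\medskip

To apply Lemma 2 to a regular profile, we relate $d$ to the decay of $\hat U$:
\begin{equation}
\sup_l\int e^{\sigma|k|}\hat U_l\,dk<\infty\quad(\sigma<d),\qquad\int e^{\sigma|k|}\hat U_l\,dk=\infty\ \ \text{for some }l\quad(\sigma>d). \label{decay}
\end{equation}
We use the following classical theorem~\cite{lukacs}. If the Fourier transform of a finite positive measure is analytic near zero, then its defining integral converges on the imaginary axis up to the first singularity on that axis. By (i), this gives $V_l(t)=\int\hat U_l\cosh(kt)\,dk$ for $t<d$, which is the first statement.

For the second, note that as long as these integrals converge, each $V_l$ is nondecreasing and $\ddot V_l\ge V_l^3-(\mu+2s)V_l$. Once $V_l(t)^2\ge2(\mu+2s)$, such a function blows up within a time $C/V_l(t)$. This shows that $d<\infty$. If all the integrals converged at some $\sigma>d$, it would also bound $\sup_lV_l$ beyond $t=d$, which is impossible.

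\medskip\noindent{\em Proof of Theorem 2(b).} Suppose that solitons converge to $U$. By Eq.~(\ref{decay}), Lemma 2 applies for every $\sigma<d$. Together with Lemma 1(c), it gives $\pi d\le X\sqrt\mu$. $\square$

\medskip\noindent{\em Proof of Theorem 2(a).} Fix $d<\sigma_0<\sigma_1<\sigma_2<X\sqrt\mu/\pi$. By Eq.~(\ref{decay}) there is a row $l_0$ such that
\begin{equation}
\int_{K-1}^{K+1}\hat U_{l_0}\,dk\ge e^{-\sigma_0K}\quad\text{for arbitrarily large }K. \label{block}
\end{equation}
Equation~(\ref{cd}) gives $(k^2+\mu+2s)\hat U_l\ge\hat U_l*\hat U_l*\hat U_l$. Consequently the continuous functions $\hat U_{l_0}$ and $\hat U_m$ are positive everywhere.

{\em Step 1: a soliton without the edge $j=1$.} For real functions on $j\in\mathbb Z$, $l\ge1$, put
\[
S(v)=\tfrac12G(v)-\tfrac14h\sum v^4+\tfrac M4\big(\|v\|^2-\|U\|^2\big)^2,\qquad G(v)=\langle v,(-\Delta_h-\gamma\Delta_l+\mu)v\rangle.
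\]
Critical points of $S$ solve Eq.~(\ref{sc}) with $\mu_h=\mu+M(\|v\|^2-\|U\|^2)$. By (ii), for large $M$ the limiting Hessian $L_++2M|U\rangle\langle U|$ is nonnegative, and its kernel is spanned by $U'$. It follows that there are $\rho,c>0$ such that, for small $h$ and $\|v-U\|_1\le2\rho$,
\begin{equation}
S''(v)[f,f]\ge c\|f\|_1^2\quad(f\text{ even}),\qquad S''(v)[f,f]+\|f_{l_0}\|^2\ge c\|f\|_1^2\quad(\text{all }f). \label{coer}
\end{equation}
Otherwise there would be sequences $v\to U$ and $f$, with $\|f\|_1=1$, along which a left side is at most $o(1)$. The terms $G(f)$ and $\|f_{l_0}\|^2$ are weakly lower semicontinuous, and the others are weakly continuous. A weak limit of $f$ is then a multiple of $U'$ that is even or vanishes in row $l_0$, so it is zero. This forces $G(f)\to0$, contradicting $\|f\|_1=1$.

Let $U^h$ be $U$ with its Fourier transform cut off at $|k|=\pi/h$. Since $S'(U^h)\to0$, the functional $S$ has a unique minimizer $g$ among the even functions within distance $\rho$ of $U^h$, and $g\to U$. By symmetry, $g$ is a critical point among all real functions.

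For real $v$, define $v^\#$ by $\widehat{v^\#}=|\hat v|$. Then $v^\#$ is real and even, and it is no farther from $U^h$ than $v$ is. The operation preserves $\|v\|$, does not increase $G$, and does not decrease the quartic sum in any row. Hence $S(v^\#)\le S(v)$, and uniqueness gives $\hat g\ge0$.

The column norms $y_j=\|g_j\|_\perp$ satisfy $-\Delta_hy+(\mu_h-y^2)y\le0$ and are uniformly small for large $|x|$. By comparison,
\begin{equation}
\|g_j\|_\perp\le C_\delta\,e^{-(\sqrt\mu-\delta)h|j|}\quad\text{for every }\delta>0. \label{tail}
\end{equation}
In particular, $\hat g$ is bounded and converges to $\hat U$ locally uniformly.

{\em Step 2: a lower bound on the spectrum of $g$.} Let $\varphi_0=\hat g_{l_0}$, extended periodically. We claim that, for small $h$,
\begin{equation}
\varphi_0(k)\ge e^{-\pi\sigma_1/h}\quad\text{for all }k. \label{low}
\end{equation}
The equation gives $(k^2+C)\varphi_0\ge\varphi_0*\varphi_0*\varphi_0$. For $Y(k)=\min_{|q-k|\le1}\varphi_0(q)$ this implies
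\begin{equation}
Y(k_1+k_2+k_3)\ge\frac{c\,Y(k_1)Y(k_2)Y(k_3)}{1+(k_1+k_2+k_3)^2}. \label{super}
\end{equation}
With Eq.~(\ref{block}), it also implies $Y(K)\ge cK^{-2}e^{-\sigma_0K}$ for small $h$, where $c$ does not depend on $K$.

Put $F_i=c'Y(iK)/(iK)^2$. Taking $k_3=0$ in Eq.~(\ref{super}), we get $F_{i+i'}\ge F_iF_{i'}$ whenever $|i-i'|\le1$, provided that $c'$ is a small enough constant, independent of $K$. By induction, $F_i\ge F_1^i$. Now fix $K$ so large that $F_1\ge e^{-(\sigma_0+\sigma_1)K/2}$. A further use of Eq.~(\ref{super}), with $k_1=iK$, $0\le k_2\le K$ and $k_3=0$, gives $\varphi_0(k)\ge c_Ke^{-(\sigma_0+\sigma_1)|k|/2}$. This proves Eq.~(\ref{low}).

{\em Step 3: the pinning barrier.} Put $\eta=e^{-2\pi\sigma_2/h}$. We claim that, for any fixed $C$ and small $h$,
\begin{equation}
S(v)>S(g)+C\eta\quad\text{whenever }\|v-g\|_1=h^3. \label{pin}
\end{equation}
Suppose not. Both $S(v)-S(v^\#)$ and $S(v^\#)-S(g)$ are nonnegative, so both are $O(\eta)$. By Eq.~(\ref{coer}), $\|v^\#-g\|^2=O(\eta)$.

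Write $\varphi=\hat v_{l_0}=|\varphi|z$, with $|z|=1$ and $z(-k)=\overline{z(k)}$, and set
\[
\chi(q)=\int\varphi(k+q)\overline{\varphi(k)}\,dk,\qquad\chi^\#(q)=\int|\varphi(k+q)\varphi(k)|\,dk.
\]
The rearrangement increases the quartic sum of row $l_0$ by $2\pi\int[(\chi^\#)^2-|\chi|^2]\,dq$, which is therefore $O(\eta)$. For $|q|\le1$ we have $\chi^\#\ge c$. With $\beta(q)=\arg\chi(q)$, it follows that
\[
\int_{|q|\le1}\int|\varphi(k+q)\varphi(k)|\,\big|z(k+q)-e^{i\beta(q)}z(k)\big|^2dk\,dq=2\int_{|q|\le1}(\chi^\#-|\chi|)\,dq=O(\eta).
\]
Let $\eta'=e^{-2\pi(\sigma_2-\sigma_1)/h}$. By Eq.~(\ref{low}), the set where $|\varphi|<\varphi_0/2$ has measure $O(\eta')$. Using Eq.~(\ref{low}) again outside this set, we obtain
\[
\int_{|q|\le1}\int\big|z(k+q)-e^{i\beta(q)}z(k)\big|^2dk\,dq=O(\eta').
\]

Expand $z=\sum_ra_re^{-ikhr}$, where the $a_r$ are real and $\sum a_r^2=1$. The inner integral is at least
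\[
\frac{2\pi}h\Big(1-\Big|\sum_ra_r^2e^{-iqhr}\Big|^2\Big)=\frac{2\pi}h\sum_{r,r'}a_r^2a_{r'}^2\big[1-\cos qh(r-r')\big].
\]
Integration over $q$ gives $1-\max_ra_r^2=O(\eta'/h)$. Thus $z$ is exponentially close in $L^2$ to a single character $\pm e^{-ikhr}$, and $v_{l_0}$ is exponentially close to $\pm g_{l_0}(\cdot-r)$. Unless $r=0$ and the sign is positive, the latter function is at distance at least $ch$ from $g_{l_0}$. Since $\|v-g\|_1=h^3$, we conclude that $\|v_{l_0}-g_{l_0}\|$ is exponentially small. Taylor's formula and the second inequality in Eq.~(\ref{coer}) now give $S(v)-S(g)\ge ch^6$, a contradiction.

{\em Step 4: restoring the edge.} Shift $g$ to column $n$. We minimize $S$ over the real functions that vanish for $j\le0$ and lie within distance $h^3$ of $g$. The minimum is attained, because $S+\frac32h\sum g^2v^2$ is convex on this ball and the added term is weakly continuous.

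By Eq.~(\ref{tail}) and the choice of $\sigma_2$, setting $g$ to zero for $j\le0$ changes it by $O(\sqrt\eta)$ in $H^1$. Since $S'(g)=0$, this changes $S$ by $O(\eta)$. By Eq.~(\ref{pin}), the minimizer $v$ therefore lies in the interior of the ball. It is a soliton, and these solitons converge to $U$.

Lemma 1(c) gives $v\ge0$. Taking the modulus does not increase the energy, so $v$ is a local minimizer at fixed power among complex functions as well. Finally, for $r\ne0$,
\[
g_{n,m}-g_{n+r,m}=\int\hat g_m(k)(1-\cos khr)\,dk\ge ch^2,
\]
where $\hat g_m$ refers to the unshifted function. The other rows are lower by (i) and (iii). Since $|v-g|\le Ch^3$, the peak of $v$ is at $(n,m)$. $\square$
\medskip

We note two by-products of this proof. First, if $s=0$, the row $m$ may vary along the sequence. Indeed, we can count the rows from $m$, and the transverse term has norm at most $4\gamma\to0$. Second, Step 1 also works for Eq.~(\ref{cd}) itself. An even solution close to a regular profile, with nearby $s$ and $\mu$, is the unique even minimizer of the corresponding functional near that profile. It therefore satisfies (i), and it is again regular.

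For $s=0$ the regular profile is $\sqrt{2\mu}\,{\rm sech}(\sqrt\mu\,x)$ in row $m$. Its power is $4\sqrt\mu$ and $d=\pi/(2\sqrt\mu)$. Here (ii) is the standard stability property of the 1D soliton.

\medskip\noindent{\em Proof of Theorem 1.} For the lower bound, Eq.~(\ref{apriori}) leaves only $P\ge c/\sqrt n$ to be shown. Suppose that $nP^2\to0$ along a sequence of solitons peaked in column $n$, and take $h=P$. Then $\|v\|=1$, and Eq.~(\ref{apriori}) bounds $\gamma$, $\mu_h$ and $\|v\|_1$. In particular, $\sup_l\int|\hat v_l|\,dk\le C_0$. Along a subsequence, Lemma 2 applies with $M=eC_0$ and $\sigma=1/K$. It gives $\liminf h\log(1/b)>0$, which contradicts Lemma 1(b) with $X=0$.

For the upper bound, we first note that $P_{\rm st}\le C$. For a large fixed $\lambda$, continuation from zero coupling~\cite{ma} gives a real soliton $u=\sqrt\lambda\,[\delta_{(n,m)}+O(1/\lambda)]$, uniformly in $\alpha$, $n$ and $m$. Up to $O(1/\lambda)$, its Hessians in the real and imaginary directions, divided by $\lambda$, are $1-3\Pi$ and $1-\Pi$, where $\Pi$ projects on the site $(n,m)$. They are positive definite on the complement of $u$, so $u$ is stable.

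Now suppose that $P_{\rm st}/(\alpha+1/n)^{1/2}\to\infty$ along a sequence, and let $h^2=(\alpha+1/n)^{1/2}P_{\rm st}$. Then $h\to0$, $\alpha/h^2\to0$, $nh^2\to\infty$ and $h/P_{\rm st}\to0$. But Theorem 2(a), with $s=0$ and $\mu=1$, gives $P_{\rm st}\le(4+o(1))h$. This is a contradiction. $\square$
\medskip

For Theorem 3 we need the profiles with weak transverse coupling. Put $\Lambda=\mu+2s$, $\varepsilon=s/\Lambda$ and $U=\sqrt\Lambda\,W(\sqrt\Lambda\,x)$, so that
\[
-W_l''+W_l-\varepsilon(W_{l+1}+W_{l-1})=W_l^3.
\]
The implicit function theorem gives an even solution, analytic in $\varepsilon$, that equals $Q=\sqrt2\,{\rm sech}\,x$ in row $m$ at $\varepsilon=0$. As noted above, it is regular for small $\varepsilon\ge0$. Its power $I(\varepsilon)$ and blow-up time $T(\varepsilon)$ determine $\|U\|^2=\sqrt\Lambda\,I$ and $d=T/\sqrt\Lambda$.

\medskip\noindent{\bf Lemma 3.} {\em The functions $I$ and $T$ are even and analytic near zero, and}
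\[
I=4\Big[1+\frac{\nu\pi^2}{24}\varepsilon^2+O(\varepsilon^4)\Big],\qquad T=\frac\pi2\Big[1+\nu\Big(\frac74-\frac{\pi^2}8\Big)\varepsilon^2+O(\varepsilon^4)\Big].
\]

\noindent{\em Proof.} Evenness follows by changing the sign of alternate rows. The $\nu$ rows adjacent to $m$ equal $\varepsilon f+O(\varepsilon^3)$, and $W_m=Q+\nu\varepsilon^2W^{(2)}+O(\varepsilon^4)$. Here $f-f''=Q$ and $\mathcal LW^{(2)}=f$, with $\mathcal L=-\partial_x^2+1-3Q^2$. Explicitly,
\[
f=\sqrt2\,[\cosh x\,\log(2\cosh x)-x\sinh x].
\]
Since $\mathcal L(Q+xQ')=-2Q$, the coefficient of $\nu\varepsilon^2$ in $I$ is
\[
\|f\|^2-\langle Q+xQ',f\rangle=\tfrac12\big(\|f\|^2+\|f'\|^2\big)=\tfrac12\langle Q,f\rangle=\pi^2/6.
\]

Now let $V(t)=W(it)$ and $y=V_m$. At $\varepsilon=0$, $y=y_0=\sqrt2\sec t$. From the level $y=3$ on, we use $y$ as the independent variable. Then
\[
\dot y^2=y^4/2-y^2+2E,\qquad dE/dy=\varepsilon(V_{m+1}+V_{m-1}),
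\]
and the equations for the other rows acquire a factor $1/\dot y=O(y^{-2})$. Gronwall's inequality gives, for small complex $\varepsilon$, all $y\ge3$ and $l\ne m$,
\[
V_l=O(\varepsilon),\qquad\dot V_l=O(\varepsilon\log y),\qquad E=O(\varepsilon^2y).
\]
Hence $t(y)=t(3)+\int_3^y dy/\dot y$ converges to $T$ uniformly in $\varepsilon$. So $T$ is analytic, and its Taylor coefficients are the limits of those of $t(y)$. With $\zeta(t)=W^{(2)}(it)$, the coefficient of $\nu\varepsilon^2$ in $T$ is $-\lim_{t\to\pi/2}\zeta/\dot y_0$.

From $\mathcal LQ'=0$ we have $Q'(W^{(2)})'-Q''W^{(2)}=\int_x^\infty fQ'\,dx$. The integral is elementary, and at $x=it$ it equals
\[
\mathcal J=\Gamma^2+t^2-2\Gamma-2t\tan t,\qquad\Gamma=\log(2\cos t).
\]
Thus $(d/dt)(\zeta/\dot y_0)=-\mathcal J/\dot y_0^2$. The function $\zeta/\dot y_0$ is odd, with a simple pole at zero. The required coefficient is therefore the finite part at $t=0$ of
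\[
\frac12\int_0^{\pi/2}\mathcal J\,\frac{\cos^4t}{\sin^2t}\,dt,\qquad\text{where}\quad\frac{\cos^4t}{\sin^2t}=\csc^2t-\frac32-\frac{\cos2t}2.
\]
We integrate the $\csc^2t$ terms by parts and use the Fourier series of $\Gamma$. Against this weight, $\Gamma^2$, $t^2$, $\Gamma$ and $t\tan t$ give, respectively,
\[
\frac\pi8-\frac{\pi^3}{16},\qquad\pi\log2+\frac\pi8-\frac{\pi^3}{16},\qquad-\frac{5\pi}8,\qquad\frac\pi2\log2-\frac\pi8.
\]
The coefficient is $\frac12(7\pi/4-\pi^3/8)$, as claimed. $\square$

\medskip\noindent{\em Proof of Theorem 3.} Take $h=n^{-1/2}$, so that $X=1$, $\gamma=\alpha n$ and $\sqrt n\,P=\|v\|^2$. The criterion of Theorem 2 compares $\Lambda\sqrt{1-2\varepsilon}$ with $\pi T(\varepsilon)$. For fixed small $s$ and $4\le\Lambda\le101$, both the difference of these quantities and the power $\sqrt\Lambda\,I(\varepsilon)$ increase with $\Lambda$. We define $\Phi_m(s)$ as the power at which the difference vanishes. In parametric form,
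\begin{equation}
s=\frac{\pi\varepsilon\,T(\varepsilon)}{\sqrt{1-2\varepsilon}},\qquad\Phi_m=\frac{I(\varepsilon)\sqrt{\pi T(\varepsilon)}}{(1-2\varepsilon)^{1/4}}. \label{param}
\end{equation}
Lemma 3 gives Eq.~(\ref{phi}), and Theorem 2(a) gives $\limsup\sqrt n\,P_{\rm st}\le\Phi_m(s)<10$.

It remains to bound from below the power of an arbitrary soliton peaked at $(n,m)$ with $\|v\|^2\le10$. By Eq.~(\ref{apriori}), $\mu_h\le100$ and $\|v\|_1$ is bounded. We first consider a sequence with $n\to\infty$, $\gamma\to0$ and $\mu_h\to\mu$.

Any weak limit of translates of single rows solves $-U''+\mu U=|U|^2U$, either on the line or on a half-line with $U=0$ at its end. The first integral $|U'|^2-\mu|U|^2+|U|^4/2$ vanishes. Hence a nonzero limit requires $\mu>0$ and the whole line, and it is a sech soliton of power $4\sqrt\mu$.

If $\mu=0$, then $\max|v|\to0$. The equation gives $\|\partial_xv\|\to0$, and so $\sup_l\int|\hat v_l|\,dk\to0$. Lemma 2 then applies for every $\sigma$, contradicting Lemma 1(b). Thus $\mu>0$.

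We subtract translated sech solitons one at a time, until the remainder $v^*$ tends to zero uniformly. This takes a finite number $N_0$ of steps, since each step removes the power $4\sqrt\mu$. Also $N_0\ge1$, since $\max|v|^2\ge\mu_h$. The identity $G(v)=h\sum|v|^4+o(1)$ holds for $v$ and for each subtracted soliton, and both sides split additively in the limit~\cite{bl}. Therefore
\begin{equation}
G(v^*)=h\sum|v^*|^4+o(1)\le\max|v^*|^2\,\|v^*\|^2+o(1), \label{rem}
\end{equation}
and $v^*\to0$ in $H^1$. Translations do not change the modulus of a Fourier transform, so Lemma 2 applies for every $\sigma<\pi/(2\sqrt\mu)$. With Lemma 1(b), it gives $\mu\ge\pi^2/2$. Then $10\ge4N_0\sqrt\mu\ge2\sqrt2\,\pi N_0$, which forces $N_0=1$.

Consequently, if $\gamma$ and $1/n$ are small enough, then $\mu_h\ge4$ and $v$ is as close as we wish to a single sech soliton centered at $(n,m)$. Now fix a small $s$ and let $\gamma\to s$. A weak limit $U$ of the shifted solitons solves Eq.~(\ref{cd}) and is close to that sech soliton. The remainder is small and again satisfies Eq.~(\ref{rem}), so the convergence is strong.

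At the sech soliton, the kernel of the linearization consists of the phase and translation modes only. After these two symmetries are fixed, the implicit function theorem gives local uniqueness. Hence $U$ is the regular profile constructed above, up to a phase and a shift. The shift is zero because $v$ is peaked in column $n$. Theorem 2(b) gives $\sqrt\mu\ge\pi d$, that is, $\|U\|^2\ge\Phi_m(s)$. $\square$
\medskip

In conclusion, the threshold landscape of the anisotropic lattice is of order $(\alpha+1/n)^{1/2}$ at every site, and the dimensional crossover is governed by the product $\alpha n$. A wide soliton can be held in column $n$ when the pinning, of order $e^{-2\pi d/h}$, exceeds the repulsion by the edge, of order $e^{-2\sqrt\mu\,hn}$, and this comparison of exponents is sharp. For small $\alpha n$ it gives the exact limiting threshold among all solitons, and the two edges act in opposite ways. We have not computed the constants $c$, $C$ and $s_0$, and Theorems 2 and 3 are asymptotic. In particular, our results do not fix the value $\alpha\approx0.3$ found in Ref.~\cite{vfmk} for the first few columns, nor the ordering of the thresholds at those sites.

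\end{document}
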